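\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Init}{\textsc{Init}}
\newcommand{\Update}{\textsc{Update}}
\newcommand{\mset}[1]{\{\!\!\{#1\}\!\!\}}

\title{A Short Proof of Locally-iterative $(\Delta+1)$-Coloring\\ in Sublinear Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A distributed coloring algorithm is \emph{locally-iterative} if the graph is properly colored at all times, and each vertex obtains its next color by applying one fixed function to its own color and the colors of its neighbors. Fu, Yin, and Zheng [TCS~'25] proved that such an algorithm can reach a $(\Delta+1)$-coloring in $O(\Delta^{3/4}\log\Delta)+\log^*n$ rounds with $O(\log n)$-bit messages.

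We give a short, self-contained proof of their theorem, with the better bound $O(\sqrt{\Delta}\log\Delta)+\log^*n$. After Linial's color reduction, the whole algorithm is one four-line rule, whose analysis takes about a page. The rule condenses known techniques that Fuchs and Kuhn recently combined in the CONGEST model. Every $O(\sqrt{\Delta})$ rounds, a vertex either takes its final color or loses half of its free colors, and it can never lose the last one. As an application, for every constant $\varepsilon>0$ we obtain a self-stabilizing $(\Delta+1)$-coloring algorithm that broadcasts $O(\log n)$-bit messages and stabilizes in $O(\Delta^{1/2+\varepsilon})+\log^*n$ rounds.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graph coloring is a basic test of how quickly a network can break symmetry~\cite{linial92}. The network is a graph $G=(V,E)$ with $n$ vertices and maximum degree $\Delta$. Each vertex $v$ knows $n$, $\Delta$, and a unique identifier $id(v)\in[n]$, where $[m]$ stands for $\{0,\dots,m-1\}$. In each synchronous round, $v$ exchanges messages with its set of neighbors $N(v)$ and computes locally. The goal is a coloring with palette $[\Delta+1]$ that is \emph{proper}, meaning that adjacent vertices have different colors.

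Szegedy and Vishwanathan~\cite{szegedy93} singled out the algorithms in which a vertex stores and sends nothing but its current color. We use the formulation of Fu, Yin, and Zheng~\cite{fu25}, including their uniformity requirement.

\begin{definition}[\textbf{Locally-iterative Coloring Algorithms}]\label{def:li}
A \emph{locally-iterative} coloring algorithm consists of two functions $\Init$ and $\Update$, determined by $n$ and $\Delta$, such that on every input graph all of the colorings
\[
\phi_0(v)=\Init(id(v)),\qquad
\phi_t(v)=\Update\bigl(\phi_{t-1}(v),\mset{\phi_{t-1}(u)\mid u\in N(v)}\bigr)\quad(t\ge1)
\]
are proper. Here $\mset{\cdot}$ denotes a multiset. In round $t$, the only message of $v$ is $\phi_{t-1}(v)$.
\end{definition}

In particular, $\Update$ receives neither the round number nor the identifier of the vertex.

Szegedy and Vishwanathan argued heuristically that such algorithms need $\Omega(\Delta\log\Delta)$ rounds to reach $\Delta+1$ colors. Barenboim, Elkin, and Goldenberg~\cite{beg22} achieved $O(\Delta)+\log^*n$ rounds and asked whether the dependence on $\Delta$ can be sublinear. The main theorem of~\cite{fu25} answers this with $O(\Delta^{3/4}\log\Delta)+\log^*n$ rounds and $O(\log n)$-bit messages. Its proof is long. The algorithm passes through a defective coloring, an arbdefective coloring, and a coloring with surplus colors. It uses separate set families to keep these stages proper, and neighbors may be in different stages at the same time. How much of this is necessary?

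\subsection{Our results}

A single rule can replace everything that follows Linial's color reduction, and it is also faster.

\begin{theorem}[\textbf{Locally-iterative Coloring}]\label{thm:main}
There is a locally-iterative algorithm with $O(\log n)$-bit messages that, on every $n$-vertex graph of maximum degree $\Delta$, reaches a proper coloring with palette $[\Delta+1]$ within $O(\sqrt{\Delta}\log\Delta)+\log^*n$ rounds and keeps it forever.
\end{theorem}

This implies the main theorem of~\cite{fu25}. The rule is Algorithm~\ref{alg:rule}, and its analysis consists of two averaging arguments. The only distributed result we use is Linial's reduction, which is reproved in Appendix~\ref{app:linial}.

\paragraph{An application in self-stabilizing coloring.}
In the self-stabilizing setting~\cite{dijkstra74}, as used in~\cite{beg22,fu25}, the program and the values $id(v)$, $n$, $\Delta$ are read-only, while an adversary may overwrite all other memory. Let $T_0$ be the last round in which it does so. An algorithm has \emph{stabilization time} $T$ if its output is correct from the end of round $T_0+T$ onward.

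\begin{theorem}[\textbf{Self-stabilizing Coloring}]\label{thm:stab}
For every constant $0<\varepsilon\le 1/2$, there is a self-stabilizing $(\Delta+1)$-coloring algorithm with stabilization time $O(\Delta^{1/2+\varepsilon})+\log^*n$, in which each vertex broadcasts one $O(\log n)$-bit message per round.
\end{theorem}

Taking $\varepsilon=1/4$ implies the second theorem of~\cite{fu25}, whose algorithm stabilizes in $O(\Delta^{3/4}\log\Delta)+\log^*n$ rounds and sends different messages to different neighbors.

\subsection{Related Work}\label{sec:related}

Linial~\cite{linial92} computes an $O(\Delta^2)$-coloring in $\log^*n+O(1)$ rounds. From there, locally-iterative algorithms were shown to reach $\Delta+1$ colors in $O(\Delta\log\Delta)$ further rounds~\cite{szegedy93,kuhn06}, then in $O(\Delta)$~\cite{beg22}, and then in $O(\Delta^{3/4}\log\Delta)$~\cite{fu25}. For unrestricted algorithms, the first sublinear bound is due to Barenboim~\cite{barenboim16}. It was improved in~\cite{fhk16,beg22,maus20}, and Fuchs and Kuhn~\cite{fuchs26} recently obtained $O(\sqrt{\Delta}+\log^*n)$ rounds in the CONGEST model, where messages have $O(\log n)$ bits.

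The ingredients of our rule come from this line of work.
\begin{itemize}
\item Trying the values of a polynomial until few neighbors conflict (line~1 of Algorithm~\ref{alg:rule}) is the arbdefective coloring method of~\cite{beg22}, in the form given by Maus~\cite{maus21}.
\item Shifting a polynomial so that its graph contains many free colors (lines~2 and~3) is Barenboim's procedure~\cite{barenboim16}. Both it and the previous method are also used in~\cite{fu25}.
\item Coloring in passes that halve the uncolored degree is due to Fraigniaud, Heinrich, and Kosowski~\cite{fhk16}.
\end{itemize}
The closest work is that of Fuchs and Kuhn~\cite{fuchs26}. They observed that these three ingredients give $O(\sqrt{\Delta}\log\Delta+\log^*n)$ rounds in CONGEST, and then removed the logarithm by hashing. So neither the combination nor this bound is new for general message-passing algorithms. Their version calls an arbdefective decomposition as a subroutine, tunes it to a global degree bound that changes from pass to pass, and switches to a finishing procedure once that bound is $O(\sqrt{\Delta})$.

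Our contribution is to reduce the combination to one locally-iterative rule with a direct proof. Each vertex derives its tolerance for conflicts from its own number of free colors. All passes are then identical, and both the schedule of degree bounds and the finishing procedure disappear. One polynomial per vertex decides both when the vertex acts and which color it takes, and a pointer into that polynomial also orients the edges. The state of a vertex is therefore four numbers.

The idea of encoding states as a proper coloring is mentioned in~\cite{maus21,fu25}. Theorem~\ref{thm:stab} uses the rollback method of Awerbuch and Varghese~\cite{awerbuch91} (see also~\cite{lenzen09}), which normally requires large messages. We add the observation that the entire history of a vertex fits in $O(\log n)$ bits.

\section{Preliminaries}\label{sec:prelim}

We assume $1\le\Delta<n$. Logarithms are binary, and $\log\Delta$ inside $O(\cdot)$ is read as $\log(\Delta+1)$. We use Bertrand's postulate, that $(a,2a]$ contains a prime for every $a\ge1$. Constants are not optimized.

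\paragraph{Linial's color reduction.}
We need the following form of this classical result.

\begin{theorem}[Linial~\cite{linial92}]\label{thm:linial}
There is an absolute constant $K\ge1$ such that for all $n$ and $\Delta$ there are positive integers $k\le\log^*n+O(1)$ and $n_0=n,n_1,\dots,n_k$, with $n_k\le K\Delta^2$ and $n_0n_1\cdots n_k\le n^{O(1)}$, and functions $f_0,\dots,f_{k-1}$ with the following property. If $\psi$ is a proper coloring with palette $[n_i]$ of a graph of maximum degree at most $\Delta$, where $i<k$, then
$v\mapsto f_i(\psi(v),\{\psi(u)\mid u\in N(v)\})$
is a proper coloring with palette $[n_{i+1}]$.
\end{theorem}

We call the colors in this theorem \emph{labels}.

\paragraph{Polynomials and curves.}
Let $q$ be the least prime with $q^4>K\Delta^2$. Then $q=O(\sqrt{\Delta})$ and $q^2\ge\Delta+1$. For a label $\ell\in[n_k]$, let $a_1,\dots,a_4\in[q]$ be the base-$q$ digits of $\ell+1$, and define the integer polynomial
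\[
P_\ell(z)=a_1z+a_2z^2+a_3z^3+a_4z^4 .
\]

\begin{lemma}\label{lem:roots}
Let $m\ge q$ be a prime, $b$ an integer, and $\ell\ne\ell'$ labels in $[n_k]$. Each of the congruences $P_\ell(z)\equiv b$ and $P_\ell(z)\equiv P_{\ell'}(z)+b$ modulo $m$ has at most four solutions $z\in[m]$.
\end{lemma}

\begin{proof}
The digit vectors of $\ell+1$ and $\ell'+1$ are nonzero and distinct, also modulo $m$. Hence $P_\ell-b$ and $P_\ell-P_{\ell'}-b$ are nonzero polynomials of degree at most four over $GF(m)$.
\end{proof}

For a \emph{shift} $c\in[q]$, define the \emph{curve}
\[
S(\ell,c)=\{\,zq+((P_\ell(z)+c)\bmod q)\mid z\in[q]\,\}.
\]
The $q$ curves of one label partition $[q^2]$, which contains the palette $[\Delta+1]$. By Lemma~\ref{lem:roots} with $m=q$, two curves with different labels share at most four elements.

\section{The Locally-iterative Coloring Algorithm}\label{sec:alg}

\paragraph{Our approach.}
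Suppose a vertex has $f$ free colors, that is, colors in $[\Delta+1]$ that no neighbor holds. One of its curves contains at least $f/q$ of them, and the curve of a neighbor covers at most four of these. So the vertex can safely take a color if it has to yield to fewer than $f/(4q)$ neighbors. It may have up to $f-1$ unfinished neighbors, so the vertices take turns. Each books one of $p$ time slots, in which it has to yield to at most $8f/p$ neighbors. If $p\ge64q$, the vertex succeeds unless half of its free colors have gone by the time its slot arrives. We simply repeat this.

Fix a prime $p\ge64q$. Theorem~\ref{thm:main} uses the least such prime, and Theorem~\ref{thm:stab} a larger one. There are three kinds of colors:
\begin{itemize}
\item \emph{Linial} colors $\langle i,\ell\rangle$, with $i\in[k]$ and $\ell\in[n_i]$;
\item \emph{pending} colors $\langle\ell,\tau,x,c\rangle$, with a label $\ell\in[n_k]$, a \emph{clock} $\tau\in[3p]$, a \emph{pointer} $x\in[p+1]$, and a shift $c\in[q]$;
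\item \emph{final} colors, the elements of $[\Delta+1]$. A vertex with a final color keeps it.
\end{itemize}
The tuples are encoded as distinct integers larger than $\Delta$. We call a vertex pending or final according to its color. For a pending vertex $v$, the set of \emph{free} colors is
\[
F(v)=[\Delta+1]\setminus\{\phi(u)\mid u\in N(v)\},
\]
where $\phi$ is the current coloring. This set can only shrink. Only final neighbors remove colors from it, one each, so
\begin{equation}\label{eq:free}
|F(v)|\ \ge\ 1+\text{(number of pending neighbors of $v$)}.
\end{equation}

The algorithm has two phases. The \emph{Linial phase} takes $k$ rounds. The \emph{halving phase} takes all later rounds, which we group into \emph{epochs} of $3p$ rounds. Their guarantees are as follows.

\begin{lemma}[\textbf{Linial Phase}]\label{lem:phase1}
The colorings $\phi_0,\dots,\phi_k$ are proper. In $\phi_k$ every vertex has a color of the form $\langle\ell,0,0,0\rangle$, and adjacent vertices have different labels.
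\end{lemma}

\begin{lemma}[\textbf{Halving Phase}]\label{lem:phase2}
\textup{(a)} The coloring $\phi_t$ is proper for every $t>k$.
\textup{(b)} A vertex that begins an epoch with $f$ free colors and is still pending at its end then has at most $(32q/p)f\le f/2$ free colors.
\end{lemma}

\subsection{The Linial phase}

Let $\Init(id(v))=\langle0,id(v)\rangle$. A vertex with color $\langle i,\ell\rangle$ applies $f_i$ to $\ell$ and the labels of its neighbors, and obtains a new label $\ell'$. Its next color is $\langle i+1,\ell'\rangle$ if $i+1<k$, and $\langle\ell',0,0,0\rangle$ if $i+1=k$. All vertices apply $f_{t-1}$ in round $t\le k$, so Lemma~\ref{lem:phase1} follows from Theorem~\ref{thm:linial}.

\subsection{The halving phase}

\paragraph{Algorithm description.}
For a vertex $v$ with pending color $\langle\ell,\tau,x,c\rangle$, write $x(v)=x$ and define
\begin{align*}
s(v)&=P_\ell(x)\bmod p &&\text{(its \emph{slot})},\\
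S(v)&=S(\ell,c) &&\text{(its curve)},\\
R(v)&=\{u\in N(v)\mid u\text{ is pending},\ s(u)=s(v),\ x(u)\le x(v)\} &&\text{(its \emph{rivals})},\\
A(v)&=\textstyle\bigl(F(v)\cap S(v)\bigr)\setminus\bigcup_{u\in R(v)}S(u) &&\text{(its \emph{safe} colors)}.
\end{align*}
Algorithm~\ref{alg:rule} gives the next color of $v$, with all of these evaluated in the coloring at the start of the round. It needs only the color of $v$ and the multiset of its neighbors' colors, as Definition~\ref{def:li} requires.

\begin{algorithm}[ht]
\caption{$\Update$ at a vertex $v$ with pending color $\langle\ell,\tau,x,c\rangle$}\label{alg:rule}
\begin{algorithmic}[1]
\State \textbf{if} $x=\tau<p$ and $|R(v)|>8|F(v)|/p$ \textbf{then} $x\gets x+1$.
\State \textbf{if} $\tau=p+2s(v)$ \textbf{then} $c\gets$ the least $c'\in[q]$ that maximizes $|F(v)\cap S(\ell,c')|$.
\State \textbf{if} $\tau=p+2s(v)+1$ and $A(v)\neq\emptyset$ \textbf{then return} the final color $\min A(v)$.
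\State \textbf{return} $\langle\ell,\tau+1,x,c\rangle$ if $\tau+1<3p$, and $\langle\ell,0,0,0\rangle$ otherwise.
\end{algorithmic}
\end{algorithm}

In the first $p$ rounds of an epoch, $v$ moves from slot to slot until it finds one with few rivals. Each slot then gets two rounds, one to announce a curve and one to take a color on it.

\paragraph{Analysis.}
Labels never change in this phase, so adjacent pending vertices always have different labels. All clocks start together and advance together, so all pending vertices have the same clock, which runs through $0,\dots,3p-1$ in each epoch. ``At clock $\tau$'' refers to the round of the epoch that starts with this clock value.

\begin{lemma}\label{lem:rivals}
Let $v$ begin an epoch pending, with $f$ free colors. At every clock $\tau\ge p$ of this epoch at which $v$ is pending, $|R(v)|\le8f/p$.
\end{lemma}

\begin{proof}
No vertex becomes final at a clock below $p$. During these rounds, therefore, $v$ has $f$ free colors and a fixed set $U$ of pending neighbors, and $|U|<f$ by~\eqref{eq:free}. For $u\in U\cup\{v\}$, let $P_u$ be the polynomial of its label and $x_u$ its pointer at clock $p$. By line~1, a pointer advances with the clock until it stops for the rest of the epoch. So the pointer of $u$ at clock $\tau$ is $\min\{\tau,x_u\}$.

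Suppose that $x_v=p$. Then $v$ has more than $8f/p$ rivals at each clock $\tau\in[p]$, and these $p$ counts add up to more than $8f$. But $u\in U$ is a rival at clock $\tau$ only if
\[
P_v(\tau)\equiv P_u(\tau)\quad\text{or}\quad P_v(\tau)\equiv P_u(x_u)\pmod p .
\]
By Lemma~\ref{lem:roots}, this happens for at most eight values of $\tau\in[p]$. The counts thus add up to at most $8|U|<8f$, a contradiction.

Hence $x_v<p$, and $v$ stopped at clock $x_v$ because it had at most $8f/p$ rivals. If $u$ is a rival at a clock $\tau\ge p$, then $x_u\le x_v$. Both pointers then had their last values at clock $x_v$, so $u$ was already one of those rivals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase2}]
(a) Adjacent pending vertices differ in their labels, and a pending color is never equal to a final one. A vertex $v$ takes its final color from $F(v)$, so it avoids the neighbors that became final earlier. Suppose that adjacent vertices $u$ and $v$ become final in the same round. Their clocks agree, so $s(u)=s(v)$ by line~3. By symmetry assume $x(u)\le x(v)$, so that $u\in R(v)$. Then $u$ takes a color in $S(u)$, and $v$ takes a color outside $S(u)$.

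(b) Call the vertex $v$. Its slot $s$ is fixed from clock $p$ on. Let $f'$ be its number of free colors at clock $p+2s$. Its $q$ curves cover the palette, so the curve chosen in line~2 contains at least $f'/q$ free colors. No vertex becomes final in this round, because line~3 applies only when $\tau-p$ is odd. These colors are thus still free at clock $p+2s+1$. At that clock the curves of the rivals cover at most $4\cdot8f/p$ of them, by Lemma~\ref{lem:rivals}. Since $v$ stays pending, $A(v)$ is empty, and therefore $f'/q\le32f/p$. At the end of the epoch, $v$ has at most $f'\le(32q/p)f$ free colors.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:mainproof}

By Lemmas~\ref{lem:phase1} and~\ref{lem:phase2}(a), every $\phi_t$ is proper, so the algorithm is locally-iterative. By~\eqref{eq:free} and Lemma~\ref{lem:phase2}(b), a vertex $v$ that is pending after $j$ epochs satisfies
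\[
1\le|F(v)|\le(32q/p)^j(\Delta+1).
\]
Hence all vertices are final after $J$ epochs, that is, after $T$ rounds, where
\begin{equation}\label{eq:time}
J=\left\lfloor\frac{\log(\Delta+1)}{\log\bigl(p/(32q)\bigr)}\right\rfloor+1,\qquad T=k+3pJ .
\end{equation}
Take $p$ to be the least prime with $p\ge64q$. Then $p=O(\sqrt{\Delta})$ and $J=O(\log\Delta)$, so $T=O(\sqrt{\Delta}\log\Delta)+\log^*n$. The total number of colors is
\[
(\Delta+1)+\textstyle\sum_{i<k}n_i+3p(p+1)q\,n_k\le n^{O(1)},
\]
so messages have $O(\log n)$ bits. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}[Uniformity]
The clock is a field of the color, as is the iteration number in the Linial phase both here and in~\cite{fu25}. The function $\Update$ is the same for all vertices and all rounds. The clock counts modulo $3p$, which depends only on $\Delta$, and the rule never refers to $J$, to $T$, or to the number of the current epoch.
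\end{remark}

\section{The Self-stabilizing Coloring Algorithm}\label{sec:stab}

Now let $p$ be the least prime with $p\ge64q(\Delta+1)^\varepsilon$. By~\eqref{eq:time}, the algorithm of Section~\ref{sec:alg} ends after $J\le1/\varepsilon+1$ epochs and $T=O(\Delta^{1/2+\varepsilon})+\log^*n$ rounds. The \emph{history} of $v$ is the sequence $(\phi_0(v),\dots,\phi_T(v))$ in the fault-free execution. Each vertex will keep a guess of its history and recompute it in every round. The messages stay small because there are few possible histories.

\begin{lemma}[\textbf{Short Histories}]\label{lem:history}
There is a set $\mathcal H$ of $n^{O(1/\varepsilon)}$ sequences of $T+1$ colors, determined by $n$, $\Delta$, and $\varepsilon$, that contains the history of every vertex of every input graph.
\end{lemma}

\begin{proof}
Record the labels $\ell_0,\dots,\ell_k$ of the vertex, its final color, and the round in which it becomes final. For each epoch $j$ in which it takes part, also record its last pointer $x_j$ and the shift $c_j$ chosen in line~2. These data determine the history. Indeed, while the vertex is pending, its color at clock $\tau$ of epoch $j$ is $\langle\ell_k,\tau,\min\{\tau,x_j\},c\rangle$, where $c=c_j$ if $\tau>p+2(P_{\ell_k}(x_j)\bmod p)$ and $c=0$ otherwise. Fill in arbitrary values for the remaining epochs, and let $\mathcal H$ consist of the sequences described by all such records. Their number is at most
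\[
n_0n_1\cdots n_k\cdot(\Delta+1)\cdot T\cdot((p+1)q)^J\le n^{O(1/\varepsilon)}.\qedhere
\]
\end{proof}

\paragraph{Algorithm description.}
Each vertex $v$ stores the index of a sequence $h(v)=(h_0(v),\dots,h_T(v))\in\mathcal H$. The index is read modulo $|\mathcal H|$, so that every memory content is valid. Extend $\Update$ arbitrarily to inputs on which it has not been defined. In each round, $v$ broadcasts its index and computes
\[
g_0=\Init(id(v)),\qquad g_{i+1}=\Update\bigl(g_i,\mset{h_i(u)\mid u\in N(v)}\bigr)\quad(0\le i<T).
\]
It replaces $h(v)$ by a member of $\mathcal H$ that has a longest common prefix with $(g_0,\dots,g_T)$, and outputs $h_T(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By Lemma~\ref{lem:history}, messages have $O(\log n)$ bits. We show by induction on $i\le T+1$ that, from the end of round $T_0+i$ onward, the first $i$ entries of every $h(v)$ agree with the history of $v$. For $i=0$ there is nothing to prove. Assume the claim for some $i\le T$, and consider any round after $T_0+i$. Vertex $v$ receives the correct colors $\phi_0(u),\dots,\phi_{i-1}(u)$ from each neighbor $u$, so it computes $g_0=\phi_0(v),\dots,g_i=\phi_i(v)$. The history of $v$ lies in $\mathcal H$ and begins with these $i+1$ entries. Hence the new $h(v)$ begins with them too, which completes the induction.

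From the end of round $T_0+T+1$ onward, every vertex therefore outputs $\phi_T(v)$, and $\phi_T$ is a proper coloring with palette $[\Delta+1]$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A locally-iterative algorithm can reach $\Delta+1$ colors in sublinear time by repeating one short rule after Linial's reduction. The exponent $3/4$ in~\cite{fu25} comes from balancing the number of time slots against the number of surplus colors that must be removed afterwards. Our rule uses no surplus final colors, so this trade-off does not arise.

Two questions remain. Can an equally short locally-iterative rule match the $O(\sqrt{\Delta}+\log^*n)$ bound of~\cite{fuchs26}? And can the factor $\Delta^\varepsilon$ in Theorem~\ref{thm:stab} be replaced by $\log\Delta$ without enlarging the messages? With the least prime $p\ge64q$, our proof gives that stabilization time, but only with messages of $O(\log n+\log^2\Delta)$ bits.

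\appendix

\section{Proof of Linial's Color Reduction}\label{app:linial}

We include the standard argument for Theorem~\ref{thm:linial} so that the bound on $n_0n_1\cdots n_k$ can be checked.

\paragraph{One step.}
Suppose the labels lie in $[n_i]$. Let $D\ge1$ be an integer and $m$ a prime with $m>D\Delta$ and $m^D\ge n_i$. Read the base-$m$ digits of the label of $v$ as a polynomial $Q_v$ of degree less than $D$ over $GF(m)$. The polynomials of adjacent vertices are distinct, so they agree at fewer than $D$ points. Hence there is a least $z\in[m]$ with $Q_v(z)\ne Q_u(z)$ for all $u\in N(v)$. The new label of $v$ is $zm+Q_v(z)$. Two neighbors with the same new label would have the same $z$ and the same value there, which the choice of $z$ excludes. This defines $f_i$, with $n_{i+1}=m^2$.

\paragraph{Iteration.}
Let $B$ be a sufficiently large absolute constant. While $n_i>B\Delta^4$, take a step with $D=\lceil\log n_i\rceil$ and $m\in(D\Delta,2D\Delta]$. Since $\Delta^2<\sqrt{n_i}$ and $n_i>B$, we get
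\[
n_{i+1}\le16\Delta^2\log^2n_i\le n_i^{3/4}.
\]
So the loop ends, and the product of the palette sizes up to that point is at most $n^{1+3/4+(3/4)^2+\cdots}=n^4$.

In every iteration but the last we also have $n_{i+1}>B\Delta^4$, and hence $16\Delta^2\le\sqrt{n_{i+1}}$. The first inequality above then gives $n_{i+1}\le\log^4n_i$. As $n_i>B$, this implies $n_{i+1}^{1/5}\le\log(n_i^{1/5})$. The quantity $n_i^{1/5}$ starts below $n$ and stays above $1$, so there are at most $\log^*n$ iterations.

Finally, take one step with $D=4$ and $m\in(B\Delta,2B\Delta]$. This gives $n_k\le4B^2\Delta^2$, with $1\le k\le\log^*n+1$ and $n_0n_1\cdots n_k\le4B^2\Delta^2n^4\le n^{O(1)}$. The theorem holds with $K=4B^2$.\qed

\end{document}
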